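\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=0.95in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Dcal}{\mathcal D}
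\newcommand{\Gcal}{\mathcal G}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Xcal}{\mathcal X}

\title[Optimal thin Waring bases]{Optimal Thin Bases in Waring's Problem for Finite Simple Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The counting bound is asymptotically exact in the refined Waring problem for finite simple groups. For any two nontrivial words $w_1,w_2$, every sufficiently large nonabelian finite simple group $G$ has subsets $X\subseteq w_1(G)$ and $Y\subseteq w_2(G)$ with
\[
G=XY,\qquad |X|,|Y|\leq(1+o(1))|G|^{1/2}.
\]
Thus almost every element has exactly one representation. The previous bound, due to Larsen and Tiep, was $O(|G|^{1/2}\log^{1/2}|G|)$. In particular, the values of any nontrivial word contain a basis of order $2$ of size at most $(2+o(1))|G|^{1/2}$.
\end{abstract}

\maketitle

\section{Introduction}

For a word $w$ and a group $G$, let $w(G)$ be the set of values of $w$ in $G$. Larsen, Shalev and Tiep \cite{LST} solved Waring's problem for finite simple groups: if $w_1$ and $w_2$ are nontrivial words, then
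\begin{equation}\label{eq:waring}
w_1(G)w_2(G)=G
\end{equation}
for every sufficiently large nonabelian finite simple group $G$. The refined Waring problem concerns the number of word values that are really needed in \eqref{eq:waring}. If $G=XY$, then $|X||Y|\geq|G|$, so one of the factors has at least $|G|^{1/2}$ elements.

The problem is due to Vu, who found thin subbases in the classical Waring problem \cite{Vu} and asked for an analogue in groups; see \cite[Section~1]{LT15}. Larsen and Tiep answered his question by choosing word values at random. They obtained $G=XY$ with $X\subseteq w_1(G)$, $Y\subseteq w_2(G)$ and
\begin{equation}\label{eq:LT}
|X|,|Y|=O\bigl(|G|^{1/2}\log^{1/2}|G|\bigr)
\end{equation}
\cite[Theorem~1.1]{LT15}. The average number of representations of an element is then $O(\log|G|)$.

When the factors are unrestricted, this is Rohrbach's problem \cite{Rohrbach}, and the logarithm is not needed. Bases of order $2$ and size $O(|G|^{1/2})$ exist in all finite groups by \cite{FKL,KL92}; see also \cite[Section~5]{LT15}. This removes the logarithm from \eqref{eq:LT} for surjective word maps. For general words, including powers, the correct order of magnitude was left undetermined.

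The main result gives the order of magnitude and the leading constant, for all words.

\begin{theorem}\label{thm:main}
Let $w_1,w_2$ be nontrivial words and let $\varepsilon>0$. Every sufficiently large nonabelian finite simple group $G$ has subsets $X\subseteq w_1(G)$ and $Y\subseteq w_2(G)$ such that
\[
G=XY,\qquad |X|,|Y|\leq(1+\varepsilon)|G|^{1/2}.
\]
All but at most $(2\varepsilon+\varepsilon^2)|G|$ elements of $G$ then have a unique representation $xy$ with $x\in X$ and $y\in Y$.
\end{theorem}

\begin{theorem}\label{thm:basis}
Let $w$ be a nontrivial word and let $\varepsilon>0$. For every sufficiently large nonabelian finite simple group $G$ there is a set $A\subseteq w(G)$ such that
\[
A^2=G,\qquad |A|\leq(2+\varepsilon)|G|^{1/2}.
\]
\end{theorem}

The proof starts from a nearly exact product and moves its factors into the word images. The factor $Y$ is built from cosets $Hb$ that consist entirely of values of $w_2$. Each element of the other factor can then be moved within its coset of $H$ without changing the product, and almost all of these cosets contain a value of $w_1$. The elements still uncovered lie in much smaller product sets. Random choice is applied to those sets, where the logarithmic loss is harmless.

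Section~2 gives the covering lemmas, and Section~3 the estimates for groups of Lie type. The constructions for groups of bounded rank, classical groups of unbounded rank, and alternating groups occupy Sections~4, 5 and~6. Section~7 combines them.

\section{General covering lemmas}

The set $w(G)$ contains $1$ and is invariant under automorphisms of $G$. If two subgroups $H,L\leq G$ commute elementwise, then $w(H)w(L)\subseteq w(G)$. These facts are used without comment.

Fix nontrivial words $w_1,w_2$. Asymptotic notation refers to a sequence of nonabelian finite simple groups $G$ with $|G|\to\infty$, and implied constants may depend on the words. Write $W_i=w_i(G)$ and
\[
\rho(g)=\frac{|\{(x,y)\in W_1\times W_2:xy=g\}|}{|G|}.
\]

\begin{definition}
For $E\subseteq G$, let $\cost(E)$ be the minimum of
\[
\max\{|X|,|Y|\}/|G|^{1/2}
\]
over all $X\subseteq W_1$ and $Y\subseteq W_2$ with $E\subseteq XY$. A set $E$, depending on $G$, is \emph{negligible} if $\cost(E)=o(1)$.
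\end{definition}

Cost is subadditive, and $\cost(E)\leq|E|/|G|^{1/2}$ by \eqref{eq:waring}. The aim is to prove $\cost(G)\leq1+o(1)$. The first lemma adapts the random method of \cite[Section~2]{LT15} to product sets.

\begin{lemma}\label{lem:small}
Let $\eta>0$ and $0<\rho_0\leq1$. Suppose that $P,Q\subseteq G$ and $K\leq G$ satisfy
\begin{equation}\label{eq:small}
|P|,|Q|\leq\eta|G|^{1/2},\qquad |P||K||Q|\leq\eta^2|G|.
\end{equation}
Then $\{g\in PKQ:\rho(g)\geq\rho_0\}$ has cost at most $4\eta\rho_0^{-1}\log|G|$.
\end{lemma}

\begin{proof}
Assume that $P$ is nonempty. For $1\leq z\leq|K|$ one can write $K=K_1K_2$ with $|K_1|\leq z$ and $|K_2|\leq2|K|/z$. This is trivial for $z<2$ and is \cite[Theorem~5.3]{LT15} otherwise. Take $z=\min\{|K|,\eta|G|^{1/2}/|P|\}$. Then $P'=PK_1$ and $Q'=K_2Q$ have size at most $2\eta|G|^{1/2}$.

Let $g=ab$, with $a\in P'$ and $b\in Q'$. For uniform $\nu\in G$, the probability that $a\nu^{-1}\in W_1$ and $\nu b\in W_2$ is $\rho(g)$. Put $J=\lceil\rho_0^{-1}\log|G|\rceil$. Since $(1-\rho_0)^J<1/|G|$, there are $\nu_1,\ldots,\nu_J$ such that every $g\in P'Q'$ with $\rho(g)\geq\rho_0$ lies in one of the sets
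\[
(P'\nu_j^{-1}\cap W_1)(\nu_jQ'\cap W_2).
\]
Each of these has cost at most $2\eta$.
\end{proof}

The next lemma follows the method of \cite{KL94} and \cite[Section~2]{Yang}. The group is written as an exact product of cyclic progressions, and only one progression is cut.

\begin{lemma}\label{lem:cut}
Let $T$ be a finite abelian group, let $1\leq z\leq|T|$, and let $R\geq1$. There are $P,Q\subseteq T$ with
\[
T=PQ,\qquad \frac z{2R}\leq|Q|\leq z,\qquad |P||Q|\leq\Bigl(1+\frac1R\Bigr)|T|.
\]
\end{lemma}

\begin{proof}
Assume $T\neq1$. Choose consecutive terms $T_0<T_1$ of a composition series with $|T_0|\leq z\leq|T_1|$. Let $a$ generate $T_1$ modulo $T_0$, and put $m=|T_1:T_0|$. Define
\[
l=\max\bigl\{1,\lfloor z/(R|T_0|)\rfloor\bigr\},\qquad Q=\{1,a,\ldots,a^{l-1}\}T_0.
\]
Then $Q$ has the stated size, and $\lceil m/l\rceil$ translates of $Q$ cover each coset of $T_1$. Finally, $l\lceil m/l\rceil\leq m+l-1\leq m(1+1/R)$.
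\end{proof}

In an abelian group of bounded rank, one factor can be placed inside any dense set.

\begin{lemma}\label{lem:dense}
Fix $r\geq1$ and $\delta,\varepsilon>0$. Let $T$ be a sufficiently large finite abelian group generated by $r$ elements, and let $D\subseteq T$ satisfy $|D|\geq\delta|T|$. There are $N\subseteq T$ and $B\subseteq D$ with
\[
T=NB,\qquad |N|,|B|\leq(1+\varepsilon)|T|^{1/2}.
\]
\end{lemma}

\begin{proof}
Fix an integer $R\geq8$, large in terms of $\varepsilon$, and put $\ell=\lceil R^2/\delta\rceil$. Constants in this proof may depend on $r,\delta,R$. Write $T^{(i)}$ for the subgroup of $i$th powers, which has index at most $i^r$.

If the density of $D$ on some coset of $T^{(\ell!)}$ exceeds its density in $T$ by a factor greater than $1+R^{-2}$, pass to that coset and repeat. The process stops after boundedly many steps. It gives a subgroup $T_0$ of bounded index and an element $d\in T$ such that $D_0=d^{-1}D\cap T_0$ has density $\delta_0\geq\delta$ in $T_0$, and density at most $(1+R^{-2})\delta_0$ on every coset of $T_0^{(i)}$ for $1\leq i\leq\ell$.

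For independent uniform $x,s\in T_0$, let $\xi$ count the integers $0\leq i<\ell$ with $xs^{-i}\in D_0$. Given $xs^{-i}$, the element $xs^{-j}$ is uniform on a coset of $T_0^{(|i-j|)}$. Hence
\[
\E\xi=\ell\delta_0,\qquad \E\xi^2\leq\ell\delta_0+(1+R^{-2})\ell^2\delta_0^2,
\]
and $\Pr(\xi=0)\leq2R^{-2}$. At least half of the elements $s$ therefore satisfy
\begin{equation}\label{eq:hit}
\Pr_x\bigl(xs^{-i}\notin D_0\text{ for all }0\leq i<\ell\bigr)\leq4R^{-2}.
\end{equation}
At most $k^{r+1}$ elements have order at most $k$. Thus $s$ can be chosen to satisfy \eqref{eq:hit} and to have order $m\gg|T|^{1/(r+1)}$. Write $I_k=\{1,s,\ldots,s^{k-1}\}$, and let $\Lambda$ be a power of $R$ with $\Lambda\asymp m^{1/4}$.

Apply Lemma~\ref{lem:cut} to $T_0/\langle s\rangle$ with $z=(|T_0|/m)^{1/2}$, and lift the factors to sets $P_0,Q_0\subseteq T_0$ of the same sizes. Put
\[
b=\bigl\lceil|T|^{1/2}/|Q_0|\bigr\rceil\asymp m^{1/2},\qquad Q=\{s^{\Lambda i}:0\leq i<b\}Q_0.
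\]
Then $|Q|\leq(1+o(1))|T|^{1/2}$, $I_\Lambda Q=I_{\Lambda b}Q_0$, and $\Lambda b=o(m)$. Consequently $T=PI_\Lambda Q$ for a set $P$ with
\[
|P|\leq|T:T_0|\,|P_0|\Bigl\lceil\frac m{\Lambda b}\Bigr\rceil
\leq\Bigl(1+\frac1R+o(1)\Bigr)\frac{|T|^{1/2}}\Lambda.
\]

It remains to cover $I_\Lambda Q$ by a product $N_0B_0$ with $B_0\subseteq D_0$. Put $\Lambda_j=\max\{1,\Lambda/R^j\}$. At stage $j\geq0$, the part still to be covered is a union of at most $(4/R)^j|Q|$ intervals $xI_{\Lambda_j}$ in $T_0$. By \eqref{eq:hit} and averaging, there is $\nu_j\in T_0$ such that, for all but a proportion $4R^{-2}$ of these intervals, some element $y=\nu_jxs^{-i}$ with $0\leq i<\ell$ lies in $D_0$. In that case
\[
xI_{\Lambda_j}\subseteq\nu_j^{-1}I_{\Lambda_j+\ell}\,y.
\]
Add $\nu_j^{-1}I_{\Lambda_j+\ell}$ to $N_0$, and add one such $y$ to $B_0$ for each successful interval. Cut every other interval into at most $R$ intervals of length $\Lambda_{j+1}$.

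No interval remains after $O(\log|T|)$ stages, and
\[
|B_0|\leq\frac{|Q|}{1-4/R},\qquad
|N_0|\leq\frac\Lambda{1-1/R}+O(\log|T|).
\]
Since $\log|T|=o(\Lambda)$, the sets $N=d^{-1}PN_0$ and $B=dB_0$ have the required sizes.
\end{proof}

For an element $g$ of a nontrivial finite group $S$, let $\theta(g)$ be the maximum of $|\chi(g)|/\chi(1)$ over the nontrivial irreducible characters of $S$. The following mixing estimates are standard.

\begin{lemma}\label{lem:mix}
Let $W,W'$ be nonempty normal subsets of $S$, of densities $\mu,\mu'$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Each $g\in S$ has at least $(\mu\mu'-\theta(g))|S|$ representations in $WW'$.
\item If $H\leq S$, the proportion of $g\in S$ with $gH\cap W=\varnothing$ is at most
\[
\frac1{\mu|H|}\sum_{h\in H}\theta(h).
\]
The same holds with $Hg$ in place of $gH$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $1_W=\sum a_\chi\chi$ and $1_{W'}=\sum a'_\chi\chi$. Then $a_1=\sum|a_\chi|^2=\mu$, and similarly for $W'$. The number of representations of $g$ is $|S|\sum a_\chi a'_\chi\chi(g)/\chi(1)$, so (i) follows from Cauchy--Schwarz. Also
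\[
\E_g1_W(g)1_W(gh)=\sum_\chi|a_\chi|^2\frac{\chi(h)}{\chi(1)}\leq\mu^2+\mu\theta(h).
\]
Thus $|gH\cap W|/|H|$ has mean $\mu$ and variance at most $\mu|H|^{-1}\sum_h\theta(h)$. Chebyshev's inequality gives (ii). The sets $Hg$ and $gH$ are conjugate.
\end{proof}

\section{Word values in groups of Lie type}

In this section $w$ is a fixed nontrivial word, and $S$ is a large central quotient of $\Gcal^F$. Here $\Gcal$ is a simple, simply connected algebraic group of rank $r$, and $F$ is a Steinberg endomorphism whose eigenvalues on the character lattice have absolute value $q$. Put
\[
M=q^r.
\]
Then $M\to\infty$ with $|S|$, and $\log|S|=M^{o(1)}$.

The first lemma is due to Larsen, Shalev and Tiep except for the Suzuki and Ree groups. For the Suzuki groups, their geometric approach is combined with the twisted Lang--Weil estimate.

\begin{lemma}\label{lem:torus}
Suppose that $r$ is bounded, and let $T$ be a maximal torus of $S$. If $S$ is a Suzuki or Ree group, assume that $T$ lies in a Borel subgroup of $S$. Then $|w(S)\cap T|\gg|T|$.
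\end{lemma}

\begin{proof}
Outside the Suzuki and Ree families, this is \cite[Corollary~5.3.3]{LST}.

The Ree groups over a field of order $q_0$ contain $\PSL_2(q_0)$ in type ${}^2G_2$, and $\Sp_4(q_0)$ in type ${}^2F_4$; see \cite[Chapter~4]{Wilson}. The split tori of these subgroups have orders $(q_0-1)/2$ and $(q_0-1)^2$, and are abelian Hall subgroups of $S$. By Wielandt's theorem they are conjugate to subgroups of index at most $2$ in $T$. The untwisted case therefore applies.

For the Suzuki groups, let $\Gcal=\Sp_4$ in characteristic $2$. Let $\varphi$ be the exceptional isogeny whose square is the Frobenius map $\mathrm{Fr}$ over $\F_2$. Then $F=\varphi^{2j+1}$ and $|S|\asymp2^{10j}$. Suppose that $w$ has $d$ letters. Word maps of nontrivial words on semisimple groups are dominant \cite{Borel}. Let $\Xcal$ be the variety of pairs $(\mathbf g,\mathcal B)$, where $\mathbf g\in\Gcal^d$, the element $w(\mathbf g)$ is regular semisimple, and $\mathcal B$ is a Borel subgroup containing it. This is an \'etale Galois cover of a dense open subset of $\Gcal^d$, and its group is the Weyl group.

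The polynomial $\lambda^2-\tr(w)\lambda+1$ is irreducible over the function field of $\SL_2^d$. Indeed, a root would be an invertible regular function, hence constant, contrary to dominance. Restricting the cover to tuples in the long-root subgroup $\SL_2\times\SL_2$ now shows that its geometric monodromy group contains both reflections in long roots. The map $\varphi$ acts on $\Xcal$ and interchanges the root lengths, so the monodromy group contains the other reflections too. Thus $\Xcal$ is geometrically irreducible.

Let $\Xcal_0$ be the part of $\Xcal$ lying over the largest open subset of $\Gcal$ on which the fibres of $w$ have dimension $10(d-1)$. It is nonempty, open and $\varphi$-stable. Its $F$-fixed points are the solutions of
\[
\varphi(x)=\mathrm{Fr}^{j+1}(x).
\]
For a fixed geometrically irreducible variety of dimension $e$ with such an endomorphism $\varphi$, the number of solutions is $\asymp2^{ej}$ for large $j$ \cite{Hrushovski,SV}. Hence $|\Xcal_0^F|\gg|S|^d$. The points of $S^d$ are cut out in $\Gcal^d$ by equations of degree $2^{j+1}$. By B\'ezout's inequality, a fibre of $w$ of dimension $10(d-1)$ contains $O(|S|^{d-1})$ of them. Thus $w(S)$ contains $\gg|S|$ regular semisimple elements lying in Borel subgroups of $S$. Each is conjugate into $T$ and has at most $|S|/|T|$ conjugates. The lemma follows.
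\end{proof}

\begin{lemma}\label{lem:density}
One has $|w(S)|\geq M^{-o(1)}|S|$.
\end{lemma}

\begin{proof}
The centre of $\Gcal^F$ has order $M^{o(1)}$, so the choice of central quotient does not matter. For simple groups, the density of $w(S)$ is $\gg1$ in bounded rank \cite[Proposition~7]{Larsen}, and $\gg1/r$ outside the linear and unitary families \cite[Section~2]{LS}.

It remains to consider $S=\SL_n^\epsilon(q)$ with $n\to\infty$, where $\epsilon=1$ denotes the linear group and $\epsilon=-1$ the unitary group. Fix a prime $d\geq5$, and write $n=dk+e$ with $k$ odd and $0\leq e<2d$. Then $S$ contains $\SL_d^\epsilon(q^k)$. By Lemma~\ref{lem:torus}, the irreducible cyclic torus of this subgroup contains $\gg q^{(d-1)k}$ values of $w$.

Regard these as elements of an extension of degree $dk$ of the field of the natural module. Since $dk$ is odd, at most $nq^{2dk/3}=o(q^{(d-1)k})$ of them lie in proper intermediate fields. The others represent $\gg q^{(d-1)k}/n$ conjugacy classes of $\GL_n^\epsilon(q)$, all contained in $w(S)$. Their centralizers have order
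\[
(q^{dk}-\epsilon)|\GL_e^\epsilon(q)|=O(q^{dk+4d^2}).
\]
The density of $w(S)$ is therefore $\gg n^{-1}q^{-k-4d^2}$, and so is at least $M^{-2/d}$ for large $n$. Since $d$ is arbitrary, this proves the lemma.
\end{proof}

\begin{lemma}\label{lem:lie}
Fix $\alpha>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is $\gamma>0$ such that, if $H\leq S$ and $|H|\geq|S|^\alpha$, then all but a proportion $M^{-\gamma}$ of the left cosets of $H$ meet $w(S)$. The same holds for right cosets.
\item If $G=S$ is simple, every product $PKQ$ satisfying \eqref{eq:small} with $\eta=M^{-\alpha}$ is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Theorem~A]{LT24}, there is an absolute constant $c>0$ such that
\[
|\chi(g)|\leq\chi(1)^{1-c\log|g^S|/\log|S|}
\]
for every irreducible character $\chi$ and every $g\in S$. Nontrivial irreducible characters have degree at least $M^{1/2}$ when $S$ is large \cite{LandazuriSeitz}, and $S$ has $O(M)$ conjugacy classes \cite{FG}.

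It follows that for each $\sigma>0$ there is $\beta>0$ such that
\begin{equation}\label{eq:theta}
\theta(g)\leq M^{-\beta}\quad\text{for all but at most $|S|^\sigma$ elements $g\in S$.}
\end{equation}
Indeed, if $r$ is large in terms of $\sigma$, the classes of size at most $|S|^{\sigma/2}$ contain at most $|S|^\sigma$ elements. If $r$ is bounded, the centre is bounded and every noncentral class has size at least $M^{1/2}$, which is at least a fixed positive power of $|S|$.

Taking $\sigma=\alpha/2$ bounds the mean of $\theta$ on $H$ by $|S|^{-\alpha/2}+M^{-\beta}$. Lemmas~\ref{lem:mix} and~\ref{lem:density} now give (i). With $\sigma=1/3$, the same lemmas give $\rho(g)\geq M^{-o(1)}$ outside a set of size at most $|G|^{1/3}$. That set is negligible, and Lemma~\ref{lem:small} gives (ii).
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $G$ be simple of Lie type, and let $H\leq G$ satisfy $|H|\geq|G|^\alpha$ for a fixed $\alpha>0$. Suppose that
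\[
G=AHB\cup E,\qquad HB\subseteq W_2,\qquad |A|,\ |H||B|\leq(1+o(1))|G|^{1/2},
\]
and that every left translate of $E$ is negligible. Then $\cost(G)\leq1+o(1)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:lie}(i) and averaging, there is $g\in G$ for which
\[
A'=\{a\in A:gaH\cap W_1=\varnothing\}
\]
has size at most $M^{-\gamma}|A|$. Form $X$ by choosing one element of $gaH\cap W_1$ for each $a\in A\setminus A'$. Then
\[
G=gG=X(HB)\cup(gA')HB\cup gE.
\]
The first set on the right has cost at most $1+o(1)$. The second is negligible by Lemma~\ref{lem:lie}(ii), with $H$ as the middle subgroup. The third is negligible by hypothesis.
\end{proof}

\section{Groups of bounded rank}

\begin{proposition}\label{prop:bounded}
For simple groups $G$ of Lie type and bounded rank, $\cost(G)\leq1+o(1)$.
\end{proposition}

\begin{proof}
Let $UT$ be a Borel subgroup, with unipotent radical $U$ and torus $T$. Since $q\to\infty$, the order formulas give
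\[
|G:UT|=(1+o(1))|U|,\qquad |G|^{1/2}=(1+o(1))|U||T|^{1/2},\qquad |U|\geq|G|^{1/4}.
\]
The abelian group $T$ has boundedly many generators and $|T|\to\infty$. All but $o(|T|)$ of its elements lie outside the kernels of the roots. Hence Lemma~\ref{lem:torus} shows that
\[
D=\{t\in T\cap W_2:C_U(t)=1\}
\]
has density bounded away from zero. For $t\in D$, the $U$-conjugates of $t$ are $|U|$ distinct elements of $Ut$. Thus $UD\subseteq W_2$.

Lemma~\ref{lem:dense} gives $T=NB$ with $B\subseteq D$ and $|N|,|B|\leq(1+o(1))|T|^{1/2}$. If $A_0$ is a left transversal for $UT$, then
\[
G=A_0NBU=(A_0N)UB.
\]
Apply Proposition~\ref{prop:criterion} with $A=A_0N$, $H=U$ and $E=\varnothing$.
\end{proof}

\section{Classical groups}

Over a small field, the split torus may have no regular elements. Its place is taken by a classical subgroup acting on most of the natural module.

\begin{proposition}\label{prop:classical}
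For simple classical groups $G$ of dimension $n\to\infty$, one has $\cost(G)\leq1+o(1)$, uniformly in the field.
\end{proposition}

\begin{proof}
Write $G$ as the central quotient of $\Cl(V)$, where $\Cl$ is one of $\SL,\SU,\Sp,\Omega$ and $\dim V=n$. Odd-dimensional orthogonal groups in even characteristic are treated as symplectic groups. Let $p$ be the characteristic, and put $e=\lfloor n/100\rfloor$. Choose
\[
V=V_1\oplus V_2\oplus V_3,\qquad \dim V_1=4e,\qquad \dim V_2=2e.
\]
When there is a form, take the sum orthogonal and $V_1,V_2$ hyperbolic. In all cases $\Cl(V_1)$ contains $\SL_{2e}(q)$ and $\Cl(V_2)$ contains $\SL_e(q)$. Let $L=\Cl(V_2\oplus V_3)$.

There are $O(q^{3e^2/4})$ square matrices of size $e$ and rank at most $e/2$ over $\F_q$. By Lemma~\ref{lem:density}, some $s\in w_2(\SL_e(q))$ has $\operatorname{rank}(1-s)\geq e/2$. In the subgroup $\SL_{2e}(q)$ of $\Cl(V_1)$, define
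\[
t=\begin{pmatrix}s&0\\0&1\end{pmatrix},\qquad
u(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
H=\{u((1-s)x):x\in\F_q^{e\times e}\}.
\]
Then $H$ is a subgroup with $q^{e^2/2}\leq|H|\leq q^{e^2}$. The identity $u(x)tu(x)^{-1}=u((1-s)x)t$ shows that $Ht$ consists of values of $w_2$ in $\SL_{2e}(q)$. The direct product $H\times L$ contains no nontrivial scalar, so it embeds in $G$. With the same notation for images in $G$,
\begin{equation}\label{eq:inside}
H\,w_2(L)\,t\subseteq W_2.
\end{equation}

Put $\kappa=|H||L|/|G|^{1/2}$. The order formulas give $|L|=|G|^{0.96^2+o(1)}$ and $|H|\leq|G|^{0.001}$. Thus
\[
|G|^{0.42}\leq\kappa\leq|G|^{0.43},
\]
whereas a Sylow $p$-subgroup of $\Cl(V_3)$ has order $|G|^{0.94^2/2+o(1)}\geq|G|^{0.44}$. Let $Z=\langle z\rangle\leq\Cl(V_2)$ be cyclic of order $(q^e-1)/(q-1)$. Choose a $p$-subgroup $K\leq\Cl(V_3)$ with
\[
|Z|^{1/2}\leq\kappa/|K|<p|Z|^{1/2}.
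\]
Then $|K|\geq|G|^{0.4}$. The integer $\ell=\lceil\kappa/|K|\rceil$ tends to infinity and is $o(|Z|)$.

Let $I=\{1,z,\ldots,z^{\ell-1}\}$. Each right coset of $Z\times K$ in $L$ is covered by $\lceil|Z|/\ell\rceil$ right translates of $IK$. Hence $L=IKQ$ for a set $Q\subseteq L$ with
\[
|Q|\leq(1+o(1))\frac{|L|}{\ell|K|}\leq(1+o(1))\frac{|G|^{1/2}}{|H|}.
\]

Apply Lemma~\ref{lem:lie}(i) to $K\leq L$, noting that the rank of $L$ is at least half that of $G$. After a suitable right translation of $Q$, all but $M^{-\gamma}|Q|$ of the cosets $Ky$ with $y\in Q$ meet $w_2(L)$, where $\gamma>0$ is fixed. Changing $y$ within $Ky$ does not change $IKy$. Therefore
\[
L=IKQ_1\cup IKQ_2,\qquad Q_1\subseteq w_2(L),\qquad |Q_1|\leq|Q|,\qquad |Q_2|\leq M^{-\gamma}|Q|.
\]

Let $A_0$ be a left transversal for $HL$ in $G$. Then $|A_0|\ell|K|=(1+o(1))|G|^{1/2}$, and
\[
G=A_0HLt=(A_0IK)H(Q_1t)\ \cup\ (A_0I)K(HQ_2t).
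\]
Every left translate of the last set is negligible by Lemma~\ref{lem:lie}(ii). In view of \eqref{eq:inside}, Proposition~\ref{prop:criterion} applies with $A=A_0IK$ and $B=Q_1t$.
\end{proof}

\section{Alternating groups}

Throughout this section $G=\Alt(n)$ acts on the left on a set $\Omega$ of size $n$. For every nontrivial word $w$ and all large $n$, the set $w(G)$ contains a $\Sym(n)$-class of permutations with at most $23$ cycles, counting fixed points \cite[Theorem~1.3]{LS}.

\begin{lemma}\label{lem:alt-small}
Every product $PKQ\subseteq G$ satisfying \eqref{eq:small} with $\eta=n^{-50}$ is negligible.
\end{lemma}

\begin{proof}
Choose classes $C_i\subseteq W_i$ with at most $23$ cycles. They have density $\gg n^{-23}$. By \cite[Proposition~4.1]{LT15}, every $g\in G$ with at most $n^{2/3}$ fixed points has at least $|C_1||C_2|/(2|G|)$ representations in $C_1C_2$. Thus $\rho(g)\geq n^{-47}$, and Lemma~\ref{lem:small} deals with these elements.

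The other elements are treated as in \cite[Section~4]{LT15}. With $k=\lceil n^{2/3}\rceil$, they lie in $\binom nk$ copies of $\Alt(n-k)$. By \eqref{eq:LT}, their total cost is
\[
O\Bigl(n\binom nk(n-k)^{-k/2}\Bigr)=o(1).\qedhere
\]
\end{proof}

Word values with few cycles were obtained in \cite{Larsen,LS} from the action of $\SL_2(p)$ on the projective line. The projective plane gives a single long cycle.

\begin{lemma}\label{lem:cycle}
Let $w$ be a nontrivial word. For all large $n$ there is an odd integer $m$ with $n-n^{0.9}\leq m\leq n$ such that $w(\Alt(m))$ contains all $m$-cycles.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:torus}, there is $\delta>0$ such that, for large primes $p$, the values of $w$ have density at least $\delta$ in a Singer torus of $\SL_3(p)$. This torus is cyclic of order $m=p^2+p+1$.

Fix a large constant $z$, and let $\Pi$ be the product of the primes up to $z$. Consider the primes $p\equiv-1\pmod\Pi$ with $n-n^{0.9}\leq m\leq n$. They lie in an interval of length $\asymp n^{0.4}$ near $n^{1/2}$. The prime number theorem for a fixed progression holds in such intervals \cite{HI}.

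For these $p$, no prime $l\leq z$ divides $m$. If $z<l\leq\log^2n$, the condition $l\mid m$ confines $p$ to at most two classes modulo $\Pi l$. By the Brun--Titchmarsh inequality, it holds for a proportion $O(1/l)$ of the primes considered, with an absolute constant. Primes $l>\log^2n$ contribute $o(1)$ to $\sum_{l\mid m}1/l$. The mean of this sum is therefore $O(1/z)+o(1)$, and some $p$ makes it less than $\delta$.

For that $p$, some generator of the torus is a value of $w$. Since $p\equiv2\pmod3$, the group $\SL_3(p)$ is simple. Its action on the projective plane embeds it in $\Alt(m)$ and takes the generator to an $m$-cycle.
\end{proof}

\begin{lemma}\label{lem:sets}
Let $\phi$ be uniform in a conjugacy class of $\Sym(f)$ with $c$ cycles. For any two $j$-element sets $J,J'$,
\[
\Pr(\phi J=J')\leq2^{c+1}\Big/\binom fj.
\]
\end{lemma}

\begin{proof}
By taking complements, assume $j\leq f/2$. Let $\pi_i$ be the permutation character on $i$-sets, with $\pi_{-1}=0$. Then $\pi_j$ is the sum of the distinct irreducible characters $\chi_i=\pi_i-\pi_{i-1}$ for $0\leq i\leq j$. The mean of the permutation matrix of $\phi$ is $\sum_i\chi_i(\phi)P_i/\chi_i(1)$, where $P_i$ is the corresponding orthogonal projection. The entries of $P_i$ are bounded in absolute value by its constant diagonal entry $\chi_i(1)/\binom fj$. Finally, $\sum_i|\chi_i(\phi)|\leq2\sum_i\pi_i(\phi)\leq2^{c+1}$.
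\end{proof}

Apply Lemma~\ref{lem:cycle} to $(w_1,n)$ and to $(w_2,n-\lceil n^{0.9}\rceil)$, and call the resulting integers $m_1$ and $m_2$. Put
\[
f=n-m_2,\qquad R=\lfloor n^{0.01}\rfloor,
\]
so that $n^{0.9}\leq f\leq3n^{0.9}$.

\begin{lemma}\label{lem:parameters}
One can write $m_2=2u+v_2+v_3$, with $u$ even and $v_2,v_3\asymp n/\log n$, so that
\[
\Psi:=R\,2^{u/2-1}u!\,v_2!\,v_3!=(1+o(1))|G|^{1/2}.
\]
\end{lemma}

\begin{proof}
First take $v_2=v_3+1$, with $v=v_2+v_3\equiv m_2\pmod4$. If $v=\lambda n/\log n$ and $\lambda\asymp1$, Stirling's formula gives
\[
\log\frac\Psi{|G|^{1/2}}=\Bigl(\frac\lambda2-\frac{\log2}4+o(1)\Bigr)n.
\]
This is negative near $\lambda=1/4$ and positive near $\lambda=1/2$. Increasing $v$ by $4$ multiplies $\Psi$ by at most $n^4$. Thus some $v$ in this range gives $n^{-4}\leq\Psi/|G|^{1/2}\leq1$.

Now repeatedly replace $(v_2,v_3)$ by $(v_2+1,v_3-1)$. For $j\leq n^{0.6}$, the $j$th replacement multiplies $\Psi$ by a factor which is $1+o(1)$ and at least $1+j/n$. The product of these factors exceeds $n^4$. Stop when $\Psi$ first reaches $|G|^{1/2}$.
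\end{proof}

Partition $\Omega$ into blocks $\Omega_0,\Omega_1,\Omega_2,\Omega_3,\Phi$ of sizes $u,u,v_2,v_3,f$. Let $\Sigma$ be the product of their symmetric groups, and put
\[
\Delta=\Omega_0\cup\Phi,\qquad K=\Sym(\Omega_0)\times\Sym(\Phi).
\]
For a permutation $g$, let $g^\Delta$ be its first-return map to $\Delta$, obtained by deleting the other points from its cycles. For $k\in\Sym(\Delta)$,
\begin{equation}\label{eq:return}
(kg)^\Delta=kg^\Delta,\qquad(gk)^\Delta=g^\Delta k,
\end{equation}
and $g$, $kg$ and $gk$ have the same cycles disjoint from $\Delta$.

Choose a permutation $b$ that fixes $\Phi$ pointwise and whose other cycles have the form $(\omega_0\ \omega_1)$ or $(\omega_0\ \omega_1\ \omega)$, with $\omega_i\in\Omega_i$ and $\omega\in\Omega_2\cup\Omega_3$. Each $y\in\Sigma b$ preserves $\Phi$, and each of its cycles outside $\Phi$ meets $\Omega_0$. In particular, $y^\Delta\in K$. Define
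\[
B=\{y\in\Sigma b:y^\Delta=1\}.
\]
By \eqref{eq:return}, multiplication $K\times B\to\Sigma b$ is bijective, so $|B|=u!\,v_2!\,v_3!$. Each element of $B$ has $u+f$ cycles. It is odd, because $n-u-f=m_2-u$ is odd.

Divide $\Omega_0$ into $\ell=u/2$ pairs. Let $\widehat H$ be generated by the $\ell$ corresponding transpositions, and let $H=\widehat H\cap G$. Let $\Ccal$ be the set of $u$-cycles on $\Omega_0$ that permute the pairs. A permutation inducing an $\ell$-cycle on the pairs is a $u$-cycle exactly when it is odd. Hence $\Ccal H=\Ccal$. Choose a $\Sym(\Phi)$-class $\Dcal\subseteq w_2(\Alt(\Phi))$ with at most $23$ cycles, and put $\Ncal=\Ccal\Dcal\subseteq K$.

Every $\nu\in\Ncal$ is odd and normalizes $H$. By \eqref{eq:return}, an element of $\nu HB$ is an $m_2$-cycle outside $\Phi$ and acts on $\Phi$ as an element of $\Dcal$. Thus
\begin{equation}\label{eq:alt-inside}
\nu HB\subseteq W_2\qquad(\nu\in\Ncal).
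\end{equation}
The next two lemmas provide the other factor.

\begin{lemma}\label{lem:representative}
All but a proportion $\exp(-n^{0.2})$ of the left cosets of $\Sigma$ in $\Sym(n)$ contain an $m_1$-cycle $a$ that moves every point of $\Delta$ and satisfies $|a^\Delta\Phi\cap\Phi|\leq n^{0.85}$.
\end{lemma}

\begin{proof}
Associate with $g\Sigma$ a directed multigraph on the five blocks. Each point $\omega$ is an arc from the block of $g^{-1}\omega$ to the block of $\omega$. Indegrees equal outdegrees. The elements of $g\Sigma$ are exactly the permutations of the arcs that send each arc entering a vertex to an arc leaving it.

For a random coset, the number of arcs between blocks of sizes $x$ and $y$ is hypergeometric with mean $xy/n$. By Hoeffding's inequality, all $25$ numbers are within $n^{0.6}$ of their means, except with probability at most $\exp(-n^{0.2})$. Assume that this holds. There are then $(1/4+o(1))n$ loops at $\Omega_1$ and at most $n^{0.85}$ loops at $\Phi$. There are more than $f$ arcs from $\Omega_i$ to $\Omega_0$ for $i=1,2,3$, and there is an arc from $\Phi$ to $\Omega_0$.

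Remove $n-m_1$ loops at $\Omega_1$, to serve as fixed points. For $i=1,2,3$, join each arc from $\Phi$ to $\Omega_i$ to its own arc from $\Omega_i$ to $\Omega_0$, and treat the pair as one arc. The resulting multigraph is balanced, and every other vertex still has an arc to $\Omega_0$. It therefore has an Euler circuit, which defines an $m_1$-cycle $a\in g\Sigma$. By construction, $a^\Delta$ sends $\omega\in\Phi$ into $\Omega_0$ unless $a\omega$ is a loop at $\Phi$.
\end{proof}

\begin{lemma}\label{lem:connected}
Let $\pi\in\Sym(\Delta)$ satisfy $|\pi\Phi\cap\Phi|\leq n^{0.85}$. For all but a proportion $\exp(-n^{0.2})$ of the elements $k\in K$,
\[
\Pr_{\nu\in\Ncal}\bigl(\langle\pi k\nu^{-1},\widehat H\rangle\text{ is intransitive on }\Delta\bigr)\leq n^{-0.04}.
\]
\end{lemma}

\begin{proof}
Write $\nu=c\phi$, with $c\in\Ccal$ and $\phi\in\Dcal$ independent and uniform. Suppose that $J\subseteq\Phi$ is the set of points of a cycle of $\pi k\nu^{-1}$. Then $J\subseteq\pi\Phi\cap\Phi$, and $\phi$ maps $(\pi k)^{-1}J$ onto $J$. For every $k$, Lemma~\ref{lem:sets} bounds the probability that such a cycle exists by
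\begin{equation}\label{eq:trapped}
2^{24}\sum_{j\geq1}\bigl(n^{0.85}/f\bigr)^j=O(n^{-0.05}).
\end{equation}
If there is no such cycle, it suffices that $\langle\tau c^{-1},\widehat H\rangle$ be transitive on $\Omega_0$, where $\tau$ is the first-return map of $\pi k\phi^{-1}$ to $\Omega_0$.

Let $\mathcal F$ consist of the unions of pairs whose images under $\tau$ are also unions of pairs. It is a Boolean algebra; let $d$ be its number of atoms. For fixed $\phi$ and uniform $k\in K$, the permutation $\tau$ is uniform in $\Sym(\Omega_0)$, by \eqref{eq:return} with $\Omega_0$ in place of $\Delta$. Consequently
\[
\E\,2^d=\sum_{s=0}^\ell\binom\ell s^2\Big/\binom{2\ell}{2s}\leq\ell+1\leq n.
\]
By Markov's inequality, all but a proportion $n^22^{-n^{1/4}}$ of the elements $k$ satisfy
\begin{equation}\label{eq:atoms}
\Pr_\phi(d>n^{1/4})\leq1/n.
\end{equation}

Fix $k$ and $\phi$ with $d\leq n^{1/4}$. If $\langle\tau c^{-1},\widehat H\rangle$ is intransitive, it has an orbit $J'$ made of $s\leq\ell/2$ pairs. Then $J=c^{-1}J'$ belongs to $\mathcal F$ and satisfies $cJ=\tau J$. The element $c$ induces a uniform $\ell$-cycle on the pairs. For a given $J$, this equality therefore has probability at most $4/\binom\ell s$, by Lemma~\ref{lem:sets}. A union of $j$ atoms has $s\geq j$, so the probability of intransitivity is at most
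\[
4\sum_{j=1}^d\binom dj\Big/\binom\ell j\leq4\sum_{j\geq1}(d/\ell)^j=O(n^{-3/4}).
\]
Together with \eqref{eq:trapped} and \eqref{eq:atoms}, this proves the lemma.
\end{proof}

\begin{proposition}\label{prop:alternating}
For $G=\Alt(n)$, one has $\cost(G)\leq1+o(1)$.
\end{proposition}

\begin{proof}
Choose a representative $a$ of every left coset of $\Sigma$ in $\Sym(n)$. Use an element as in Lemma~\ref{lem:representative} whenever one exists, and call such a representative \emph{typical}. Let $\Acal$ be the set of odd permutations in $\bigcup_a aK$. The sets $a\Sigma b=aKB$ partition $\Sym(n)$, and the elements of $B$ are odd. Hence
\[
G=\Acal B,\qquad|\Acal|=|G|/|B|.
\]

For $\nu\in\Ncal$, call $g=ak\in\Acal$ \emph{$\nu$-good} if $a$ is typical and $\langle a^\Delta k\nu^{-1},\widehat H\rangle$ is transitive on $\Delta$. Then
\begin{equation}\label{eq:good}
g\nu^{-1}H\cap W_1\neq\varnothing\qquad\text{whenever $g$ is $\nu$-good.}
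\end{equation}
To see this, choose $h\in\widehat H$ to minimize the number of cycles of $a^\Delta k\nu^{-1}h$. The two points of each pair lie in the same cycle, since otherwise their transposition would merge two cycles. Transitivity therefore leaves only one cycle. By \eqref{eq:return}, the permutation $g\nu^{-1}h$ has one cycle meeting $\Delta$, and its other cycles are the fixed points of $a$. It is thus an $m_1$-cycle and lies in $W_1$. Since both this cycle and $g\nu^{-1}$ are even, $h\in H$. This proves \eqref{eq:good}.

Fix $\nu_0=c_0\phi_0\in\Ncal$. The permutation $\phi_0$ has a cycle of length at least $f/23$. Hence there is an $R$-cycle $\zeta$ on $\Phi$ whose support is disjoint from its image under $\phi_0$. The element $z=\phi_0^{-1}\zeta\phi_0\zeta^{-1}$ is even, has order $R$, and satisfies $\phi_0z^i=\zeta^i\phi_0\zeta^{-i}$. The group $Z=\langle z\rangle$ commutes with $H$, and $\nu_0Z\subseteq\Ncal$. By \eqref{eq:alt-inside} and Lemma~\ref{lem:parameters},
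\[
Y_0=\nu_0ZHB\subseteq W_2,\qquad|Y_0|=R|H||B|=(1+o(1))|G|^{1/2}.
\]

The set $\Acal$ is a union of $(1+o(1))|G|^{1/2}$ left cosets of $ZH$. If such a coset contains a $\nu_0$-good element $g$, then \eqref{eq:good} gives $x\in W_1$ with $xY_0=gZHB$. Let $\Acal_1$ be the union of the other cosets. Then
\[
\cost\bigl((\Acal\setminus\Acal_1)B\bigr)\leq1+o(1).
\]

It remains to show that $\Acal_1B$ is negligible. For uniform $k\in K$, the distribution of $k\nu^{-1}$ does not depend on $\nu$. Exactly half of each set $aK$ lies in $\Acal$. Lemmas~\ref{lem:representative} and~\ref{lem:connected} therefore give $|\Acal_1|=O(n^{-0.04}|\Acal|)$. The number of left cosets of $H$ in $\Acal_1$ is thus
\[
O(n^{-0.04}R|G|^{1/2})=o(|G|^{1/2}).
\]

Choose $\nu_1,\ldots,\nu_{3000}\in\Ncal$ independently and uniformly. By the same lemmas, the expected proportion of elements of $\Acal$ that are good for none of them is at most $n^{-120}+O(\exp(-n^{0.2}))$. Fix a choice for which it is at most $n^{-110}$. If a coset $gH\subseteq\Acal_1$ contains a $\nu_j$-good element, then \eqref{eq:good} gives $x\in W_1$ with
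\[
gHB=x(\nu_jHB).
\]
The sets $\nu_jHB$ lie in $W_2$ and have total size $O(|G|^{1/2}/R)$. The union of all these sets $gHB$ is therefore negligible.

What remains has the form $PHB$, with $|P||H||B|\leq n^{-110}|G|$. Since $|H||B|=(1+o(1))|G|^{1/2}/R$ and $|H|=2^{u/2-1}$, both $|P|$ and $|B|$ are at most $n^{-50}|G|^{1/2}$. Lemma~\ref{lem:alt-small} completes the proof.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\cost(G)>1+\varepsilon$ along a sequence of nonabelian finite simple groups with $|G|\to\infty$. The classification of finite simple groups gives a subsequence consisting of groups of Lie type of bounded rank, of classical groups with dimension tending to infinity, or of alternating groups. These cases contradict Propositions~\ref{prop:bounded}, \ref{prop:classical} and~\ref{prop:alternating}, respectively. Thus the sets $X$ and $Y$ exist. Since every element has a representation, at most $|X||Y|-|G|\leq(2\varepsilon+\varepsilon^2)|G|$ elements have more than one.
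\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
Take $w_1=w_2=w$ in Theorem~\ref{thm:main}, with $\varepsilon/2$ in place of $\varepsilon$, and put $A=X\cup Y$.
\end{proof}

\end{document}
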